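\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\title[Stable bundles with 4 sections and quadrics]{Stable bundles with 4 sections\\ and quadrics in $\PP^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H60}
\keywords{Algebraic curves, stable bundles, Brill-Noether loci, quadrics}

\begin{abstract}
Grzegorczyk, Mercat and Newstead gave a criterion, in terms of quadrics in $\PP^4$, for a curve to carry a stable bundle of rank $2$ with $4$ sections and degree $d_4$. We give a short elementary proof, in which the bundle is the image of an explicit $2\times4$ matrix and its degree and stability are read off from the minors. The proof also yields a necessary and sufficient condition in the boundary case $d_4=2d_1$. As an application we recover their theorem on curves of genus $10$.
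\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Four sections of a bundle $E$ of rank $2$ on a curve give six sections of $\det E$, and these satisfy the Pl\"ucker relation. In \cite{GMN}, I.~Grzegorczyk, V.~Mercat and P.~E.~Newstead showed that, in the lowest possible degree, the existence of a stable bundle with four sections is decided by the existence of such a quadratic relation. Their criterion soon led to counter-examples to Mercat's conjecture in rank $2$ \cite{FO,LN}. Our object is to give a simpler proof of it.

We first fix notation. For a smooth irreducible projective curve $C$ of genus $g\ge2$, let $B(n,d,k)$ be the set of stable bundles of rank $n$ and degree $d$ with $h^0\ge k$. Let $d_r$ be the least degree of a line bundle with $h^0\ge r+1$. Subtracting a point shows that $d_r<d_{r+1}$, and that every $M\in B(1,d_r,r+1)$ is generated and has $h^0(M)=r+1$. Such an $M$ defines a morphism $\phi_M:C\to\PP^r$.

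Section \ref{rank2} contains two elementary propositions, from which we deduce the criterion in section \ref{d4}.

\medskip
\noindent{\bf Theorem \ref{main}.} {\em Assume that $d_4\le2d_1$.
\begin{itemize}
\item[(i)] If $B(2,d_4,4)\ne\emptyset$, then $\phi_M(C)$ lies on a smooth quadric for some $M\in B(1,d_4,5)$.
\item[(ii)] Let $M\in B(1,d_4,5)$ and let $\phi_M(C)$ lie on a quadric $Q$. If $d_4<2d_1$, or if $Q$ is smooth, then $B(2,d_4,4)\ne\emptyset$.
\end{itemize}}
\medskip

\noindent On deleting the word ``smooth'' in (i) and the second alternative in (ii), this becomes the main result \cite[Theorem 3.2]{GMN}.

The proof of (i) in \cite{GMN} compares $E$ with its dual span. It is quicker to use the argument of K.~Paranjape and S.~Ramanan \cite[Lemma 3.9]{PR}, as G.~Farkas and A.~Ortega do in \cite[section 3]{FO}. We follow this course and claim no novelty for it.

The simplification is in (ii), for which two constructions are known. The first is that of \cite{GMN}, used again in \cite{FO,LN} (compare \cite[Theorem 3.4]{AN}). One finds by a dimension count a line on $Q$ missing the curve, forms the kernel bundle of the corresponding net, and obtains four sections from the kernel of a multiplication map. The second is due to S.~Brivio and A.~Verra \cite{BV} (see \cite[section 5.2]{PP}), who also relate the rank of the quadric to line subbundles with two sections. One maps $Q$ to the Klein quadric $\Gr(2,4)$ and pulls back a universal bundle. To deduce (ii) in this way, one must exclude singular quadrics or deal with their vertices, and then check that the four sections stay independent on $C$.

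Our matrix is the standard affine chart of $\Gr(2,4)$ with its denominator cleared, so for smooth $Q$ it gives the same bundle as the second construction. The gain comes from defining $E$ as the image of the matrix. No general position choice or morphism to a Grassmannian is needed, quadrics of all ranks are treated together, and the four sections are visibly independent. The only tools are the normal forms of quadratic and alternating forms.

In section \ref{g10}, which is not needed for Theorem \ref{main}, we prove the other principal result of \cite{GMN}, on curves of genus $10$ (Theorem \ref{main2}). The proof in \cite{GMN} quotes several results of C.~Voisin \cite{Voi}; we prove what is needed directly.

The ground field is algebraically closed of characteristic $0$. We write $K$ for the canonical bundle of $C$ and $d_E$ for the degree of a bundle $E$.

\section{Bundles of rank 2 and quadratic relations}\label{rank2}

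For a bundle $E$ of rank $2$ and a subspace $V\subset H^0(E)$ with basis $s_1,\ldots,s_4$, we write
$$\lambda:\textstyle\bigwedge^2V\lra H^0(\det E)$$
for the natural map and put $p_{ij}=\lambda(s_i\wedge s_j)$. Note that $\lambda(s\wedge t)=0$ if and only if $s$ and $t$ are sections of a common line subbundle of $E$.

The first proposition is a case of \cite[Lemma 3.9]{PR}.

\begin{proposition}\label{bound}
Let $E\in B(2,d,4)$ with $d\le2d_1$, and let $V\subset H^0(E)$ have dimension $4$. Then $\ker\lambda$ contains no non-zero decomposable tensor and has dimension $\le1$. In particular $h^0(\det E)\ge5$ and $d\ge d_4$.
\end{proposition}

\begin{proof}
By stability, a line subbundle of $E$ has degree $<d_1$, so it cannot have two independent sections. Hence $\PP(\ker\lambda)$ misses the quadric of decomposable tensors in $\PP(\bigwedge^2V)=\PP^5$. Every line meets this quadric, so $\dim\ker\lambda\le1$ and $\lambda$ has rank $\ge5$.
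\end{proof}

\begin{proposition}\label{matrix}
Let $M$ be a line bundle with $h^0(M)=5$, and let $q\ne0$ lie in the kernel of $S^2H^0(M)\to H^0(M^2)$. Then there is a bundle $E$ of rank $2$ with $h^0(E)\ge4$ and $d_E\le d_M$, all of whose quotient line bundles have degree $\ge d_1$. If $q$ has rank $5$, they have degree $\ge d_2$.
\end{proposition}

\begin{proof}
A product of non-zero sections is non-zero, so $q$ has rank $3$, $4$ or $5$. In a suitable basis $x_0,\ldots,x_4$ of $H^0(M)$, the relation therefore reads
$$x_0^2=x_1x_2-x_3y,$$
where $y$ is $0$, $x_3$ or $x_4$ respectively. Let $E\subset M\oplus M$ be the subsheaf generated by the columns $s_1,\ldots,s_4$ of
\begin{equation}\label{mat}
\begin{pmatrix}x_0&0&x_1&x_3\\0&x_0&y&x_2\end{pmatrix}.
\end{equation}
It is torsion-free of rank $2$, hence a vector bundle. Since $x_0,x_1,x_3$ are independent, the columns span a subspace $V\subset H^0(E)$ of dimension $4$. The subsheaf $\det E\subset M^2$ is generated by the minors of \eqref{mat}, which are
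\begin{equation}\label{minors}
(p_{12},p_{13},p_{14},p_{23},p_{24},p_{34})=x_0\cdot(x_0,\,y,\,x_2,\,-x_1,\,-x_3,\,x_0).
\end{equation}
Thus $\det E\subset x_0M$, and $d_E\le d_M$.

Let $L$ be a line subbundle of $E$ and put $U=V\cap H^0(L)$. Then
$$\textstyle\bigwedge^2U\subset\ker\lambda\qquad\text{and}\qquad h^0(E/L)\ge4-\dim U.$$
By \eqref{minors}, $\lambda$ has rank $\ge4$, so $\dim\ker\lambda\le2$. Hence $\dim U\le2$ and $d_{E/L}\ge d_1$. If $y=x_4$, then \eqref{minors} shows that $\ker\lambda$ is spanned by the indecomposable tensor $s_1\wedge s_2-s_3\wedge s_4$. In this case $\dim U\le1$ and $d_{E/L}\ge d_2$.
\end{proof}

\section{Bundles of minimal degree}\label{d4}

\begin{theorem}\label{main}
Assume that $d_4\le2d_1$.
\begin{itemize}
\item[(i)] If $B(2,d_4,4)\ne\emptyset$, then $\phi_M(C)$ lies on a smooth quadric for some $M\in B(1,d_4,5)$.
\item[(ii)] Let $M\in B(1,d_4,5)$ and let $\phi_M(C)$ lie on a quadric $Q$. If $d_4<2d_1$, or if $Q$ is smooth, then $B(2,d_4,4)\ne\emptyset$.
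\end{itemize}
\end{theorem}

\begin{proof}
(i) Take $E\in B(2,d_4,4)$ and $V\subset H^0(E)$ of dimension $4$, and put $M=\det E$. By Proposition \ref{bound}, $M\in B(1,d_4,5)$. So $h^0(M)=5$ and $\ker\lambda\ne0$. By the same proposition, $\ker\lambda$ is spanned by an indecomposable tensor, which is $s_1\wedge s_2-s_3\wedge s_4$ in a suitable basis of $V$. Then $p_{34}=p_{12}$, the sections $p_{12},p_{13},p_{14},p_{23},p_{24}$ form a basis of $H^0(M)$, and the Pl\"ucker relation
$$p_{12}^2-p_{13}p_{24}+p_{14}p_{23}=0$$
is the equation of a smooth quadric containing $\phi_M(C)$.

(ii) Apply Proposition \ref{matrix} to an equation of $Q$. This gives a bundle $E$ with $h^0(E)\ge4$ and $d_E\le d_4$. Its quotient line bundles have degree $\ge d_1>\frac{d_4}2$ under the first hypothesis, and degree $\ge d_2>d_1\ge\frac{d_4}2$ under the second. So $E$ is stable, and Proposition \ref{bound} gives $d_E=d_4$.
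\end{proof}

\begin{remark}
When $d_4=2d_1$, the argument of \cite[Remark 3.3]{GMN} gives stability provided that $M$ is not a product of two line bundles with $h^0=2$. Theorem \ref{main} does not need this proviso. For instance, a Petri curve of genus $5$ has $d_4=2d_1=8$, and $M=K$ is such a product. The canonical curve is a smooth complete intersection of three quadrics, so by Bertini's theorem it lies on a smooth quadric. Hence $B(2,8,4)\ne\emptyset$, a fact which \cite{GMN} takes from \cite{BF}.
\end{remark}

\section{Curves of genus 10}\label{g10}

In genus $10$, the expected dimension of $B(2,d,4)$ is $\beta(2,d,4)=4d-51$, which is non-negative exactly when $d\ge13$. The following is \cite[Theorem 4.1]{GMN}.

\begin{theorem}\label{main2}
{\rm(i)} On a general curve of genus $10$, $B(2,d,4)$ is non-empty if and only if $d\ge13$.

{\rm(ii)} Some Petri curves of genus $10$ have $B(2,12,4)\ne\emptyset$.
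\end{theorem}

By the Lefschetz principle we may work over ${\mathbb C}$. We use the following standard facts.
\begin{itemize}
\item[(a)] The general curve is Petri. A Petri curve of genus $10$ has $d_1=6$, $d_2=9$ and $d_4=12$, and $B(1,6,2)$ has $42$ elements \cite[Chapter V]{ACGH}. The map $A\mapsto K\otimes A^*$ is a bijection from $B(1,6,2)$ to $B(1,12,5)$.
\item[(b)] Let $\cG^r_d$ be the moduli space of linear series $g^r_d$ on smooth curves of genus $10$. Every component of $\cG^4_{12}$ has dimension $\ge27$, and $\cG^1_6$ is irreducible of dimension $27$ \cite[Chapter XXI]{ACG}.
\item[(c)] There are K3 surfaces $S$ whose Picard group is generated by an ample $H$ of self-intersection $18$, and the general $C\in|H|\cong\PP^{10}$ is then a Petri curve of genus $10$ \cite{Laz}. For such a $C$ and $A\in B(1,6,2)$, the dual $F$ of the kernel of $H^0(A)\otimes\cO_S\to A$ is a bundle of rank $2$ with $\det F=H$, $c_2(F)=6$ and $h^0(F^*)=0$. It fits into an exact sequence
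\begin{equation}\label{LM}
0\lra W\otimes\cO_S\lra F\lra K\otimes A^*\lra0
\end{equation}
with $\dim W=2$, so that $h^0(F)=7$ \cite[section 1]{Laz}.
\end{itemize}

The statements of the next two lemmas are not new: they follow from \cite{Voi} (see also \cite{GMN} and \cite[section 3]{FP}). The first proof rests on the classical fact that the projected Veronese surface in $\PP^4$ lies on no quadric. The second uses S.~Mukai's argument for the uniqueness of rigid bundles \cite{Mu1}, and the quadric which appears in it is suggested by his description of K3 surfaces of genus $10$ \cite{Mu2}. That $F$ does not depend on $A$ is already observed in \cite{Voi}.

\begin{lemma}\label{general}
If $C$ is general of genus $10$ and $M\in B(1,12,5)$, then $\phi_M(C)$ lies on no quadric.
\end{lemma}

\begin{proof}
Consider the open subset of $\cG^1_6$ where the underlying line bundle $A$ has $h^0(A)=2$ and $S^2H^0(M)\to H^0(M^2)$ is injective for $M=K\otimes A^*$. It is enough to show that this subset is non-empty. Indeed, by (b), its complement then has dimension $\le26$ and cannot dominate the moduli space of curves.

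Let $C_0$ be a smooth plane sextic, $M_0=\cO_{C_0}(2)$ and
$$V_0=\langle xy,\ yz,\ zx,\ x^2-y^2,\ x^2-z^2\rangle\subset H^0(M_0).$$
The products $(xy)^2$, $(xy)(zx)$, $xy(x^2-z^2)$, $(x^2-y^2)(x^2-z^2)$, together with those obtained by permuting the variables, span the $15$-dimensional space of quartics. As $\dim S^2V_0=15$ and no quartic contains $C_0$, the map $S^2V_0\to H^0(M_0^2)$ is injective. The same then holds for all $(C,M,V)\in\cG^4_{12}$ near $(C_0,M_0,V_0)$.

These nearby triples have $h^0(M)\le6$. On the locus where $h^0(M)=6$, the bundle $K\otimes M^*$ has degree $6$ and $h^0=3$, and it is very ample near our point because $\cO_{C_0}(1)$ is. There $C$ is again a plane sextic with $M=\cO_C(2)$, and such triples depend on only $19+5=24$ parameters. By (b), some nearby triple therefore has $V=H^0(M)$, and $A=K\otimes M^*$ is as required.
\end{proof}

\begin{lemma}\label{K3}
There exist a Petri curve $C$ of genus $10$ and $M\in B(1,12,5)$ such that $\phi_M(C)$ lies on a smooth quadric.
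\end{lemma}

\begin{proof}
We use the notation of (c). Since $F\otimes H^*\cong F^*$ has no sections, every invertible subsheaf of $F$ is of the form $H^n$ with $n\le0$. So $F$ is slope-stable, and two sections of $F$ which are proportional at the generic point are proportional over ${\mathbb C}$. If $F'$ arises from another pair $(C',A')$, then Riemann-Roch gives $\chi(F^*\otimes F')=2$. By Serre duality there is a non-zero map between $F$ and $F'$ in one direction or the other, and by stability it is an isomorphism. Thus $F$ is independent of $(C,A)$. Taking $F'=F$, we also see that the bundle $\ad F$ of traceless endomorphisms has no cohomology.

By \eqref{LM}, each of the $42$ bundles $A$ on $C$ is a subbundle of $F|_C$ with quotient $K\otimes A^*$. The Petri condition and the base-point free pencil trick give $H^0(K\otimes A^{-2})=0$. So an endomorphism of $F|_C$ preserves all these subbundles and must be scalar. Hence $h^0(\ad F|_C)=0$ and $h^1(\ad F|_C)=3g-3=27$. The exact sequence
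$$0\lra S^2F^*\lra\ad F\lra\ad F|_C\lra0$$
now gives $h^0(S^2F)=h^2(S^2F^*)=27$. As $\dim S^2H^0(F)=28$, some non-zero $q\in S^2H^0(F)$ maps to zero in $H^0(S^2F)$.

We claim that $q$ has rank $\ge5$. Otherwise $q=t_1t_2-t_3t_4$ with $t_i\in H^0(F)$. At the generic point of $S$, the $t_i$ are linear forms in two variables satisfying $t_1t_2=t_3t_4$, and none is zero because $q\ne0$. By unique factorisation we may suppose that $t_3$ is proportional to $t_1$ there. Then $t_3=ct_1$ with $c\in{\mathbb C}$, so $t_2=ct_4$ and $q=0$, a contradiction.

It follows that the subspaces $W\in\Gr(2,H^0(F))$ for which the image of $q$ in $S^2(H^0(F)/W)$ has rank $<5$ form a proper closed subset, of dimension $\le9$. In \eqref{LM}, $C$ is the degeneracy locus of $W\otimes\cO_S\to F$, so it is determined by $W$. Since $\dim|H|=10$, the subspace $W$ lies outside this closed subset when $C$ is general. With $M=K\otimes A^*$ we have $H^0(F)/W=H^0(M)$. The image of $q$ is then an element of $S^2H^0(M)$ of rank $5$ which maps to zero in $H^0(M^2)$.
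\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
(i) By (a), $d_4=2d_1=12$. So $B(2,d,4)$ is empty for $d<12$ by Proposition \ref{bound}, and for $d=12$ by Theorem \ref{main}(i) and Lemma \ref{general}.

For existence we use elementary transformations, as in \cite{GMN}. Since we can twist by effective divisors, it is enough to treat $d=13$ and $d=14$. Choose $A_1\not\cong A_2$ in $B(1,6,2)$ and a reduced divisor $D$ of degree $d-12$. Let $E$ be the kernel of a map $A_1(D)\oplus A_2(D)\to\cO_D$ which is surjective on each summand. Then $E$ has degree $d$ and contains $A_1\oplus A_2$, and each $A_i$ is saturated in $E$.

Suppose that $L\subset E$ is a line subbundle of degree $\ge7$. Then $d_{E/L}\le7<d_2$, so $h^0(E/L)\le2$. Hence $L'=L\cap(A_1\oplus A_2)$ has $h^0\ge2$ and degree $\ge6$. Any non-zero map $L'\to A_i$ is therefore an isomorphism, so $L'$ is one of the two summands. As these are saturated, $L=L'$ has degree $6$, a contradiction. Thus $E\in B(2,d,4)$.

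(ii) This follows from Lemma \ref{K3} and Theorem \ref{main}(ii).
\end{proof}

\end{document}
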